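\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Ql{\mathbb{Q}_{\ell}}
\newcommand\Qlb{\bar{\mathbb{Q}}_{\ell}}
\newcommand\Zl{\mathbb{Z}_{\ell}}
\newcommand\Cx{\mathbb{C}}
\newcommand\bA{\mathbb{A}}
\newcommand\bG{\mathbb{G}}
\newcommand\bO{\mathbb{O}}
\newcommand\cB{\mathcal{B}}
\newcommand\cK{\mathcal{K}}
\renewcommand\H{\mathrm{H}}
\newcommand\CC{\mathrm{C}}
\newcommand\et{\acute{\mathrm{e}}\mathrm{t}}
\newcommand\mal{\mathrm{Mal}}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Spec{\mathrm{Spec}\,}
\newcommand\diag{\mathrm{diag}\,}
\newcommand\ten{\otimes}
\newcommand\hten{\,\hat{\otimes}\,}
\newcommand\by{\times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
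\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Galois actions on homotopy groups]{Galois actions on homotopy groups without good reduction or goodness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be any variety over a $p$-adic field, with no condition on its singularities or its reduction. We prove that its $\ell$-adic schematic homotopy groups, taken relative to any class of arithmetic local systems, are mixed for $\ell\ne p$ and potentially semistable for $\ell=p$. If the Artin--Mazur groups $\pi_n^{\et}(X_{\bar K})\ten_{\hat\Z}\Ql$ are finite-dimensional for $n\le 2\dim X$, they inherit these properties outside at most $\dim X$ odd degrees, whether or not the fundamental group is good. Finite-dimensionality in a single degree is not enough: we construct a smooth variety over $\Q$ for which one of these groups is a line with transcendental Frobenius eigenvalues.
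\end{abstract}

\maketitle

\section*{Introduction}

A variety $X$ over a field $K$ has two families of $\ell$-adic homotopy groups with a Galois action. One consists of the groups $\pi_n^{\et}(X_{\bar K})\ten_{\hat\Z}\Ql$ of Artin and Mazur (\cite{AM}). The other consists of the schematic homotopy groups of \cite{Toe}, in their relative form $\varpi_n(X_{\bar K}^{R,\mal})$. Here $R$ is a reductive pro-algebraic group which specifies the local systems to be taken into account.

Both families were studied by Pridham in \cite{Pri}. Let $K$ be a finite extension of $\Q_p$, and suppose that $X$ has potentially good reduction, together with a compactification. For $\ell\neq p$, he shows that $\varpi_n(X_{\bar K}^{R,\mal})$ is mixed and is determined by cohomology, provided the local systems extend to the integral model (\cite[Theorem 7.3]{Pri}). For $\ell=p$, building on \cite{Ols}, he shows that it is potentially crystalline, provided the local systems are (\cite[Theorem 7.28]{Pri}). These results pass to the Artin--Mazur groups of degree at most $N$ if those groups are finite-dimensional and the fundamental group is good, meaning that its cohomology agrees with that of its pro-algebraic completion in the relevant range (\cite[Theorem 3.40]{Pri}).

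Good reduction has since been removed in two settings. For $R=1$ there are the results of D\'eglise and Nizio{\l} (\cite{DN}), and of Betts and Litt on weights (\cite{BL}). Hu and Wang (\cite{HW}) also treat simply connected smooth proper rigid spaces, up to extensions. For general local systems, Petrov (\cite{Pet1}) proved that the Galois-finite functions on the pro-algebraic fundamental group of a smooth variety are de Rham.

We consider higher homotopy groups with general coefficients. Say that a Galois representation is \emph{of geometric type} if it is mixed (for $\ell\ne p$) or potentially semistable (for $\ell=p$). There are three main results.
\begin{itemize}
\item Theorem \ref{main} shows that $\varpi_n(X_{\bar K}^{R,\mal})^{\vee}$ is of geometric type for every variety $X$, every $\ell$, and every $R$ on which the Galois group acts algebraically. For $X$ smooth and projective, an associated graded representation is computed from cohomology.
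\item Theorem \ref{amthm} dispenses with goodness. If $\pi_n^{\et}(X_{\bar K})\ten\Ql$ is finite-dimensional for $2\le n\le 2\dim X$, then it is of geometric type for all even $n$, and for all but at most $\dim X$ odd $n$. For $\ell\neq p$, the Frobenius eigenvalues in the remaining degrees are Weil numbers of rational weight.
\item One would like to know that an Artin--Mazur group is of geometric type whenever it is finite-dimensional. Theorem \ref{counter} disproves this, even for smooth varieties with good reduction and abelian fundamental group. For each $\ell$, it gives an open subset $X$ of an affine space over $\Q$, and an integer $n$, such that $\pi_n^{\et}(X_{\bar\Q})\ten\Ql$ is one-dimensional, is not Hodge--Tate at $\ell$, and has transcendental Frobenius eigenvalue at all but at most two of the other primes.
\end{itemize}
We do not treat the weights of crystalline Frobenius when $\ell=p$. Nor do we decide whether goodness can be dropped when finite-dimensionality is known only up to some degree less than $2\dim X$, or whether the counterexample can be made projective.

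Section \ref{paths} concerns functions on spaces of paths. It reduces their study to curves, where we use Petrov's theorem for $\ell=p$ and Lafforgue's for $\ell\neq p$.

Section \ref{schematic} builds a model for the homotopy type out of these functions, so that no further comparison theorem is needed. It uses hypercovers by Artin neighbourhoods. The acyclicity properties of such neighbourhoods have been exploited in other settings in \cite{Bei}, \cite{KPT2} and \cite{Kwe}.

Section \ref{am} studies the fibration of the \'etale homotopy type over $B\pi_1$. The point is that its fibre has finite cohomological dimension, so that the theorem of F\'elix and Halperin on Gottlieb groups (\cite{FH}) applies.

Section \ref{example} is independent of the others. It encodes a system of functional equations on $\hat\Z(1)^3$ in a homotopy group.

\tableofcontents

\section{Arithmetic local systems}\label{paths}

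Until Section \ref{example}, $K$ is a finite extension of $\Q_p$ with residue field of order $q$, and $\Gamma=\Gal(\bar K/K)$. A variety is a separated scheme of finite type. A local system is a continuous finite-dimensional $\Ql$-representation of the \'etale fundamental groupoid. We fix a geometrically connected variety $X$ over $K$ and a point $x\in X(K)$.

\subsection{Definitions}

\begin{definition}
A \emph{Weil number of weight} $w$ is an algebraic number whose complex absolute values all equal $q^{w/2}$. A finite-dimensional continuous $\Ql$-representation of $\Gamma$ is \emph{of geometric type} if
\begin{enumerate}
\item $\ell\neq p$ and it is mixed, that is, the eigenvalues of a lift of geometric Frobenius are Weil numbers of integral weights; or
\item $\ell=p$ and it is de Rham, or equivalently potentially semistable.
\end{enumerate}
We use the same term for unions of such representations.
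\end{definition}

This class is closed under sums, tensor products, subquotients and finite-dimensional duals. Membership can be tested on any open subgroup of $\Gamma$, so the term makes sense for representations of open subgroups.

\begin{definition}
Let $U$ be a variety over $K$. A local system on $U_{\bar K}$ is \emph{arithmetic} if it is a subquotient of the pullback of a local system on $U$. For $a,b\in U(\bar K)$, let $O_U(a,b)$ be the algebra of functions on the set of \'etale paths from $a$ to $b$ in $U_{\bar K}$ spanned by the matrix coefficients of arithmetic local systems. As $b$ varies, these algebras are the stalks of an ind-local system $\bO_{U,a}$.
\end{definition}

A finite extension of $K$ does not change these notions, since local systems can be pushed forward. The sheaf $\bO_{U,a}$ is the union of the images of $L_a\ten L^{\vee}$, for $L$ a local system on $U$. It is therefore defined over the field of definition of $a$. It is the regular representation of the Tannakian group of arithmetic local systems, so for $V$ arithmetic we have
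\begin{equation}\label{regular}
\Hom(V,\bO_{U,a})=V_a^{\vee},\qquad V\ten\bO_{U,a}\cong V_a\ten\bO_{U,a},\qquad \H^0(U_{\bar K},V\ten\bO_{U,a})=V_a .
\end{equation}

\begin{definition}
Let $R_X$ be the reductive quotient of $\Spec O_X(x,x)$. For a Galois-equivariant quotient $R$ of $R_X$, let $\bO(R)\subset\bO_{X,x}$ be the subsheaf with stalk $O(R)$ at $x$.
\end{definition}

These $R$ are exactly the reductive quotients of the pro-algebraic fundamental group of $X_{\bar K}$ on whose functions $\Gamma$ acts locally finitely (see \cite[\S 2]{Pet2}). They include all the groups used in \cite[\S 7]{Pri}.

\subsection{Galois actions on paths}

\begin{lemma}\label{curves}
If $C$ is a smooth curve over $K$, then $O_C(a,b)$ is of geometric type.
\end{lemma}
\begin{proof}
We may enlarge $K$ freely, so assume that $C$ is geometrically connected and that $a,b$ are rational. Fix a local system $L$ on $C$, and extend its coefficients to $\Qlb$.

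Suppose $\ell=p$. By \cite[Theorem 3]{Pet1}, $L|_{C_{\bar K}}$ embeds in the restriction of a de Rham local system $M$ on $C$. Its matrix coefficients then lie in the image of the de Rham representation $M_a\ten M_b^{\vee}$.

Suppose $\ell\ne p$. Every path from $a$ to $b$ lifts to any finite \'etale cover, so we may pass to such a cover and assume that a lattice in $L$ is trivial modulo $2\ell$. The monodromy group is then pro-$\ell$. After enlarging $K$, the compactification of $C$ has a regular semistable model $\mathcal C$ in which $a$, $b$ and the punctures extend to disjoint sections. We may assume that the components $Y_v$ of the special fibre $Y$ are smooth and geometrically irreducible, and that the nodes are rational. Give $\mathcal C$ the log structure defined by $Y$ and the punctures. Since $L$ is tame, Abhyankar's lemma extends it to a Kummer \'etale local system on $\mathcal C$ (see \cite{Ill}).

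Over the complement of the nodes and punctures in $Y_v$, a choice of roots of a uniformiser turns $L$ into an ordinary local system $L_v$ with a monodromy operator $N\colon L_v\to L_v(-1)$. By \cite[Th\'eor\`eme VII.6]{Laf}, each irreducible constituent of $L_v$ is a constant twist of a pure sheaf. The twist has a well-defined class $\delta$ in the quotient of $\Qlb^{\by}$ by the Weil numbers of integral weight. The cohomology of a mixed sheaf is mixed (\cite[\S 3.3]{Del2}), so there are no extensions between constituents of different classes. Thus $L_v=\bigoplus_{\delta}L_{v,\delta}$, and $N$ preserves the summands.

This decomposition extends over the log scheme $Y_v$, because the open subset surjects on Kummer fundamental groups. At any rational point of $Y_v$, the Frobenius eigenvalues on $L_{v,\delta}$ have class $\delta$; at the nodes this follows from \cite[1.8.4]{Del2}. The two decompositions at a node are therefore both the decomposition by classes of eigenvalues, so they agree. The projectors glue over $Y$, and extend to $\mathcal C$ by proper base change for $\H^0$.

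We obtain $L=\bigoplus L_{\delta}$, where the Frobenius eigenvalues on $(L_\delta)_a$ and $(L_\delta)_b$ have class $\delta$. The matrix coefficients of $L$ form a quotient of $\bigoplus_{\delta}(L_\delta)_a\ten(L_\delta)_b^{\vee}$, which is mixed.
\end{proof}

\begin{proposition}\label{pathprop}
For every variety $U$ over $K$ and all $a,b\in U(\bar K)$, the representation $O_U(a,b)$ is of geometric type.
\end{proposition}
\begin{proof}
Consider chains of smooth connected curves $C_i\to U_{\bar K}$, with marked points $a_i,b_i$, leading from $a$ to $b$. Composition of paths gives a map
\[
O_U(a,b)\to\bigotimes_i O_{C_i}(a_i,b_i),
\]
which is equivariant for an open subgroup of $\Gamma$. Any two points of a connected finite \'etale cover of $U_{\bar K}$ are joined by a chain of curves. Hence the paths which run along chains are dense, and the maps above are jointly injective. Now $O_U(a,b)$ is a union of finite-dimensional subrepresentations, and on each of these finitely many of the maps are already jointly injective. Apply Lemma \ref{curves}.
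\end{proof}

\section{Schematic homotopy groups}\label{schematic}

\subsection{Artin neighbourhoods}

An \emph{Artin neighbourhood} is a variety obtained from a point by a sequence of elementary fibrations. Every smooth variety over $\bar K$ has a Zariski cover by Artin neighbourhoods (\cite[XI.3.3]{SGA4}). If $f$ is an elementary fibration in characteristic zero and $L$ is a local system, then the sheaves $\mathbf{R}^jf_*L$ are local systems, and they vanish for $j\ge2$.

\begin{lemma}\label{acyclic}
If $U$ is an Artin neighbourhood and $V$ is arithmetic, then $\H^i(U_{\bar K},V\ten\bO_{U,a})=0$ for $i>0$.
\end{lemma}
\begin{proof}
We use induction on $\dim U$. We may assume that $a$ and the fibrations are defined over $K$ and, by (\ref{regular}), that $V=\Ql$. Any class comes from a local system $L\subset\bO_{U,a}$ defined over $K$. By (\ref{regular}), this inclusion extends to any arithmetic local system containing $L$. It is therefore enough to embed $L$ in an arithmetic local system in which the class dies.

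For $i=1$, let $\pi=\pi_1^{\et}(U_{\bar K},a)$, and let $Z$ be the finite-dimensional space of continuous cocycles $\pi\to L_a$. The formula $\gamma(v,z)=(\gamma v+z(\gamma),z)$, together with the diagonal action of $\Gamma$, makes $L_a\oplus Z$ a representation of $\pi\rtimes\Gamma$. Every class in $\H^1(U_{\bar K},L)$ dies in it. (Compare the treatment of $\H^1$ in \cite{Pet2}.)

For $i\geq 2$, let $f\colon U\to S$ be the elementary fibration, and embed $L$ in $L'=L\ten f^*\bO_{S,f(a)}$. The sheaves $\mathbf{R}^jf_*L'=\mathbf{R}^jf_*L\ten\bO_{S,f(a)}$ have no higher cohomology, by induction, and vanish for $j\ge2$. Thus $\H^i(U_{\bar K},L')=0$, and the class dies in a subsheaf of $L'$ of finite rank.
\end{proof}

\subsection{A model built from paths}

Write $\CC^{\bullet}_{\et}$ for Godement cochains, extended to ind-local systems by taking direct limits, as in \cite[\S 3.3]{Pri}. The cosimplicial algebra $\CC^{\bullet}_{\et}(X_{\bar K},\bO(R))$ has a $\Gamma$-equivariant augmentation to $\Ql$, given by evaluation at $x$ and at $1\in R$.

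\begin{proposition}\label{model}
For each $N\geq 1$, there are $\Gamma$-equivariant maps of augmented cosimplicial algebras
\[
\CC^{\bullet}_{\et}(X_{\bar K},\bO(R))\longrightarrow B\longleftarrow A
\]
which are isomorphisms on $\H^i$ for $i<N$, such that every $A^n$ is of geometric type.
\end{proposition}
\begin{proof}
Proper surjections and open covers satisfy universal cohomological descent. Using resolution of singularities, the construction of \cite[\S 6.2]{Del1} gives a simplicial variety $U_{\bullet}\to X$ over $K$ which satisfies cohomological descent, and such that the components of each $U_{n,\bar K}$ are Artin neighbourhoods. We include the point $x$ as a component of $U_0$.

Choose a finite $\Gamma$-stable set of points which contains $x$ and meets every component of $U_{n,\bar K}$ for $n\le N$. It generates a simplicial subset $S_{\bullet}\subset U_{\bullet}(\bar K)$ which is finite in each degree. The algebras
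\[
\cB_n=\prod_{s\in S_n}\bO_{U_n,s}
\]
form a $\Gamma$-equivariant sheaf $\cB$ on $U_{\bullet,\bar K}$, by pullback of functions on paths. Its Amitsur complex $[m]\mapsto\cB^{\ten(m+1)}$ resolves $\Ql$ wherever $\cB\ne0$, and in particular on $U_n$ for $n\leq N$. Set
\[
B=\diag\CC^{\bullet}_{\et}\bigl(U_{\bullet,\bar K},\bO(R)\ten\cB^{\ten(\bullet+1)}\bigr),\qquad
A=\diag\H^0\bigl(U_{\bullet,\bar K},\bO(R)\ten\cB^{\ten(\bullet+1)}\bigr).
\]
Both are augmented by evaluation at the constant path at $x\in S_0$.

By descent, the map from $\CC^{\bullet}_{\et}(X_{\bar K},\bO(R))$ to $B$ is an isomorphism on $\H^i$ for $i<N$. By Lemma \ref{acyclic}, $A\to B$ is a quasi-isomorphism. Finally, (\ref{regular}) gives
\[
A^n=\bigoplus_{s_0,\dots,s_n\in S_n}\bO(R)_{s_0}\ten O_{U_n}(s_1,s_0)\ten\dots\ten O_{U_n}(s_n,s_0).
\]
The sum is finite, and each factor is of geometric type by Proposition \ref{pathprop}.
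\end{proof}

\begin{corollary}\label{coho}
Let $L$ be a local system on $X$. As a representation of some open subgroup of $\Gamma$, $\H^i(X_{\bar K},L)$ is a subquotient of $L_x\ten W$ for some $W$ of geometric type.
\end{corollary}
\begin{proof}
Replace $\bO(R)$ by $L$ in the proof above, and use the embeddings $L_s\hookrightarrow L_x\ten O_X(s,x)$.
\end{proof}

\subsection{Homotopy groups}

By \cite[Theorem 3.30]{Pri}, the homotopy type $X_{\bar K}^{R,\mal}$ corresponds to $E=\CC^{\bullet}_{\et}(X_{\bar K},\bO(R))$. In particular, for $n\ge2$,
\[
\varpi_n(X_{\bar K}^{R,\mal},x)^{\vee}=\H^{n-1}(G(E)^{\vee}).
\]
Here $G(E)^{\vee}$ is the cofree Lie coalgebra on the shifted augmentation ideal of a connected DG model of $E$, with its Harrison differential (\cite[Definition 4.20]{Pri}). Equivalently, $\varpi_n^{\vee}$ is the space of indecomposables of degree $n-1$ in the cohomology of the bar construction $\mathrm{Bar}(E)$, which computes $\Ql\ten^{\mathbf L}_E\Ql$. The Galois action on $\varpi_n$ is induced by the action on $E$.

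\begin{theorem}\label{main}
Let $X$ be any geometrically connected variety over $K$, with $x\in X(K)$. Let $\ell$ be any prime, $R$ any Galois-equivariant quotient of $R_X$, and $n\ge2$.
\begin{enumerate}
\item The representation $\varpi_n(X_{\bar K}^{R,\mal},x)^{\vee}$ is a union of finite-dimensional representations which are mixed if $\ell\neq p$, and potentially semistable if $\ell=p$.
\item If $X$ is smooth and projective, this representation has a natural exhaustive increasing filtration whose associated graded representation is
\[
\H^{n-1}\bigl(G(\H^*(X_{\bar K},\bO(R)))^{\vee}\bigr).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The bar construction of an augmented cosimplicial algebra is the direct sum total complex of the levelwise tensor powers of its augmentation ideal. Suppose a map of such algebras with $\H^0=\Ql$ is an isomorphism on $\H^i$ for $i<N$. Filtering by tensor length shows that it induces an isomorphism on $\H^i(\mathrm{Bar})$ for $i<N-2$. Taking $N=n+2$ in Proposition \ref{model}, we find that $\varpi_n^{\vee}$ is an equivariant quotient of $\H^{n-1}\mathrm{Bar}(A)$. Every term of $\mathrm{Bar}(A)$ is of geometric type.

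(2) The filtration of $G(E)^{\vee}$ by length gives a convergent Galois-equivariant spectral sequence, whose $E_2$-term is the cohomology of $G(\H^*E)^{\vee}$. Its degeneration can be checked after forgetting the Galois action and extending scalars to $\Cx$. Embed $\bar K$ and $\Ql$ in $\Cx$. By \cite[Theorem 3.42]{Pri}, $E\ten\Cx$ is quasi-isomorphic to the cochain algebra of $X(\Cx)$ with coefficients in the semisimple ind-local system $\bO(R)\ten\Cx$. That algebra is formal by \cite{KPT1}, so the spectral sequence degenerates at $E_2$.
\end{proof}

\section{Artin--Mazur homotopy groups of finite rank}\label{am}

Write $\pi_n^{\et}(X_{\bar K})$ for the homotopy groups at $x$ of the pro-finite \'etale homotopy type, and put $\pi=\pi_1^{\et}(X_{\bar K})$. Let $\tilde X$ be the universal cover, and let $H_j=\H_j(\tilde X,\Zl)$. This is the Pontryagin dual of the direct limit of the groups $\H^j(Y,\Ql/\Zl)$ over connected finite \'etale covers $Y$ of $X_{\bar K}$. It therefore vanishes for $j>d:=2\dim X$.

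Throughout this section, we assume that
\begin{equation}\label{hyp}
\pi_n^{\et}(X_{\bar K})\ten_{\hat\Z}\Ql\ \text{ is finite-dimensional for } 2\le n\le d .
\end{equation}

\subsection{Finiteness}

Call an abelian pro-$\ell$ group $M$ \emph{small} if $M\ten_{\Zl}\Ql$ is finite-dimensional. A compact abelian torsion group has bounded exponent, by Baire's theorem. Thus $M$ is small if and only if it is the product of a finite free $\Zl$-module and a group of bounded exponent.

\begin{lemma}\label{small}
All the groups $H_j$ are small, and so are the pro-$\ell$ parts of $\pi_n^{\et}(X_{\bar K})$ for all $n\geq2$.
\end{lemma}
\begin{proof}
Small groups form a Serre class, closed under completed tensor products and $\mathrm{Tor}$. If $M$ has bounded exponent, it is a product of cyclic groups of bounded order. The K\"unneth formula then shows that each reduced homology group of $K(M,n)$ has bounded exponent. Hence $K(M,n)$ has small homology for every small $M$.

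Serre's induction up the Postnikov tower now applies to the simply connected pro-finite space $\tilde X$. It shows that the homotopy groups are small up to a given degree if and only if the homology groups are. So $H_j$ is small for $j\le d$, hence for all $j$, and the second claim follows.
\end{proof}

For a continuous representation $V$ of $\pi$ with lattice $\Lambda$, write $\H_i(\pi,V)=\H_i(\pi,\Lambda)\ten\Ql$, using pro-finite homology.

\begin{lemma}\label{cd}
We have $\H_i(\pi,V)=0$ for all $V$ and all $i>d$.
\end{lemma}
\begin{proof}
Let $\ell^e$ kill the torsion in every $H_j$. Put $c=2e(d+1)$ and $r=c+1$. Lift a basis of $\Hom(H_j/\mathrm{torsion},\Z/\ell^r)$ to $\H^j(\tilde X,\Z/\ell^r)$. By the universal coefficient theorem, the lifts span a free $\Z/\ell^r$-submodule whose quotient is killed by $\ell^{2e}$.

These finitely many classes come from the cover $Y$ attached to some open subgroup $\pi'\le\pi$. In the derived category of discrete $\Z/\ell^r[\pi']$-modules, they define a map
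\[
\bigoplus_{j}(\Z/\ell^r)^{\oplus b_j}[-j]\to\mathbf R\Gamma(\tilde X,\Z/\ell^r),\qquad b_j=\dim H_j\ten\Ql .
\]
Its cone has at most $d+1$ non-zero cohomology groups, each killed by $\ell^{2e}$. Tensor with $\Lambda^{\vee}/\ell^r$, take $\pi'$-cohomology, and look at the summand $j=0$. We find that $\ell^c$ kills the kernel of
\[
\H^i(\pi',\Lambda^{\vee}/\ell^r)\to\H^i(Y,\Lambda^{\vee}/\ell^r).
\]
For $i>d$ the target is zero. Dually, $\ell^c$ kills $\H_i(\pi',\Lambda/\ell^r)$, which contains $M/\ell^rM$ for $M=\H_i(\pi',\Lambda)$. Thus $\ell^cM=\ell^{c+1}M$, and so $\ell^cM=0$ because $M$ is pro-$\ell$. Finally, $\H_i(\pi',V)$ surjects onto $\H_i(\pi,V)$.
\end{proof}

\subsection{Frobenius eigenvalues}

\begin{proposition}\label{corner}
If $\ell\neq p$, the Frobenius eigenvalues on $H_j\ten\Ql$ are Weil numbers of rational weight.
\end{proposition}
\begin{proof}
Let $\Delta$ be the quotient of $\Qlb^{\by}$ by the Weil numbers of rational weight, written additively. It is torsion-free, so we may choose a total order on it compatible with addition. Fix a lift of Frobenius. By a \emph{class} of a representation, we mean the image in $\Delta$ of an eigenvalue.

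Let $V$ be a $\Qlb$-local system on $X$. The decomposition of $V_x$ by classes is stable under $\pi$, since the coaction $V_x\to V_x\ten O_X(x,x)$ is equivariant and $O_X(x,x)$ is mixed. It is stable under $\Gamma$ by Grothendieck's monodromy theorem. Hence $V$ is a sum of \emph{homogeneous} local systems, meaning those with a single class $\delta(V)$. If $V$ is homogeneous, Corollary \ref{coho} shows that $\delta(V)$ is the only possible class of $\H_*(X_{\bar K},V)$.

Let $\Phi_j$ be the set of classes of the local system $H_j\ten\Qlb$. Let $\Psi_i$ be the set of differences $\delta-\delta(V)$, where $V$ is homogeneous and $\delta$ is a class of $\H_i(\pi,V)$. Consider the spectral sequence
\[
E^2_{ij}=\H_i(\pi,H_j\ten V)\implies\H_{i+j}(X_{\bar K},V).
\]
It shows by induction that $\H_i(\pi,V)$ is finite-dimensional, and that
\[
\Psi_i\subset\{0\}\cup\bigcup_{r\ge2}(\Psi_{i-r}+\Phi_{r-1}).
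\]
With Lemma \ref{cd}, this implies that $\bigcup\Psi_i$ is finite, as is $\bigcup\Phi_j$. Let $\psi$ and $\phi$ be their largest elements. Both are non-negative, since $0\in\Psi_0\cap\Phi_0$. Take $i$ maximal with $\psi\in\Psi_i$, and $j$ maximal with $\phi\in\Phi_j$.

Choose a homogeneous $V_0$ such that $\delta(V_0)+\psi$ is a class of $\H_i(\pi,V_0)$. Let $W$ be the summand of $H_j\ten\Qlb$ of class $\phi$, and put $V=V_0\ten W^{\vee}$. Then $V_0$ is a direct summand of $H_j\ten V$, so $\delta(V)+\phi+\psi$ is a class of $E^2_{ij}$. This class can occur in $E^2_{i'j'}$ only if $i'\le i$ and $j'\le j$. The corresponding part of $E^2_{ij}$ therefore survives, which forces $\phi+\psi=0$, and so $\phi=0$. Reversing the order shows that the smallest element of $\bigcup\Phi_j$ is also $0$.
\end{proof}

\subsection{Comparison without goodness}

Let $(\Lambda W,d)$ be a simply connected minimal Sullivan algebra of finite type. A linear form on $W^n$ is a \emph{Gottlieb element} if it extends to a derivation of degree $-n$ commuting with $d$ in the graded sense. We use the following theorem (\cite[Theorem III]{FH}, \cite[Proposition 29.8]{FHT}): if $\Lambda W$ has finite category $m$, then the non-zero Gottlieb elements have odd degree and span a space of dimension at most $m$. If the cohomology vanishes above degree $2m$, then the category is at most $m$.

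\begin{theorem}\label{amthm}
Let $X$ be any geometrically connected variety over $K$ satisfying $(\ref{hyp})$, and let $R=R_X$. Then $\pi_n^{\et}(X_{\bar K})\ten_{\hat\Z}\Ql$ is finite-dimensional for all $n\geq 2$, and the following hold.
\begin{enumerate}
\item The map
\[
\pi_n^{\et}(X_{\bar K})\ten_{\hat\Z}\Ql\to\varpi_n(X_{\bar K}^{R,\mal},x)
\]
is injective for $n$ even. The dimensions of its kernels, summed over all $n\ge2$, total at most $\dim X$.
\item For all even $n$, and all but at most $\dim X$ odd $n\geq3$, the representation $\pi_n^{\et}(X_{\bar K})\ten_{\hat\Z}\Ql$ is mixed if $\ell\ne p$, and potentially semistable if $\ell=p$.
\item If $\ell\neq p$, its Frobenius eigenvalues are Weil numbers of rational weight for every $n\geq2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Finite-dimensionality is Lemma \ref{small}. By \cite[Theorem 3.40]{Pri}, applied to the simply connected space $\tilde X$, we have $\pi_n^{\et}(X_{\bar K})\ten\Ql=\varpi_n(\tilde X)$. The dual of this space is filtered by subquotients of tensor powers of $\H^*(\tilde X,\Ql)$. So (3) follows from Proposition \ref{corner}.

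The representations $\H^j(\tilde X,\Ql)$ of $\pi$ are arithmetic, so their constituents are representations of $R$. By \cite[Theorem 3.32]{Pri}, the sequence $\tilde X\to X_{\bar K}\to B\pi$ therefore remains a fibre sequence after Malcev completion, relative to $1$, $R$ and $R$ respectively. Passing to pro-nilpotent chain Lie algebras, we obtain an ideal $\mathfrak f\subset\mathfrak g$ such that $\H_{n-1}\mathfrak f\to\H_{n-1}\mathfrak g$ is the map in (1). The Chevalley--Eilenberg algebra $C^*(\mathfrak f)$ is a Sullivan algebra with cohomology $\H^*(\tilde X,\Ql)$. Its minimal model thus has category at most $\dim X$.

An element of the kernel is represented by a cycle $z\in\mathfrak f_{n-1}$ with $z=db$ for some $b\in\mathfrak g_n$. Let $\iota_z$ be contraction with $z$ on $C^*(\mathfrak f)$. Let $L_z$ and $L_b$ be the derivations induced by the adjoint actions on the ideal $\mathfrak f$. Then $[d,\iota_z]=\pm L_z$ and $[d,L_b]=\pm L_z$. For a suitable sign, $\iota_z\pm L_b$ is therefore a derivation of degree $-n$ commuting with $d$. Its composite with the augmentation is evaluation at $z$.

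The minimal model is a retract of $C^*(\mathfrak f)$, so the class of $z$ is a Gottlieb element. The theorem of F\'elix and Halperin gives (1). Part (2) follows from (1) and Theorem \ref{main}.
\end{proof}

\section{A homotopy group which is not mixed}\label{example}

We now work over $\Q$, and fix $\bar\Q\subset\Cx$. For $\ell$ odd, let $m$ be a positive multiple of $\ell-1$ which topologically generates $\Zl^{\by}$, and let $a$ be a prime not dividing $\ell m$. For $\ell=2$, let $m=5$ and $a=13$. There is a unique continuous character $\psi\colon\Zl^{\by}\to\Zl^{\by}$ with $\psi(m)=a$, and with $\psi(-1)=1$ if $\ell=2$. Near $1$ it is $t\mapsto t^s$, where $s=\log a/\log m$ is irrational. We extend $\psi$ by zero to $\Zl$. Write $\chi$ for the $\ell$-adic cyclotomic character.

\begin{theorem}\label{counter}
There are an open subset $X$ of an affine space over $\Q$, and integers $n\geq 2$ and $k$, such that $\pi_1^{\et}(X_{\bar\Q})=\hat\Z(1)^6$ and
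\[
\pi_n^{\et}(X_{\bar\Q})\ten_{\hat\Z}\Ql
\]
is one-dimensional, with Galois action given by $\chi^k\cdot(\psi\circ\chi)$. This character is not Hodge--Tate at $\ell$. Its value on Frobenius is transcendental for all but at most two primes $p\ne\ell$.
\end{theorem}

The proof occupies the rest of the section.

\subsection{Functional equations}

Write $\hat\Z=\Zl\by\hat\Z'$. Consider locally constant functions $f\colon\hat\Z\to\Ql/\Zl$ and $h\colon\hat\Z^3\to\Ql/\Zl$ satisfying
\begin{enumerate}
\item[(i)] $h(x,y,z)=f(x)$ whenever $z\notin\ell\hat\Z$;
\item[(ii)] $f(\ell x)=0$;
\item[(iii)] $h(x,y,\ell z)=h(y+\ell(x-y),y,z)$;
\item[(iv)] $f(mx)=af(x)$;
\item[(v)] $f(-x)=f(x)$, imposed only if $\ell=2$.
\end{enumerate}
The purpose of $h$ is to make $f$ independent of $\hat\Z'$.

\begin{lemma}\label{solve}
In any solution, $f$ determines $h$. The functions $f$ which occur are exactly $f(x)=\psi(x_\ell)\,t$, for $t\in\Ql/\Zl$.
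\end{lemma}
\begin{proof}
Equations (i) and (iii) give $h(x,y,\ell^iz)=f(y+\ell^i(x-y))$ for $z\notin\ell\hat\Z$. This determines $h$ on a dense set.

Take $z=(1,0)\in\Zl\by\hat\Z'$, so that $\ell^iz\to0$. As $h$ is locally constant, there is an $i$ with $f(y+\ell^iw)=f(y+\ell^{i+1}w)$ for all $y,w$. Since $\ell$ is invertible on $\hat\Z'$, it follows that $f$ is invariant under translation by $(\ell-1)\hat\Z'$. Since $\ell-1$ divides $m$, equation (iv) then shows that $f$ is invariant under $\hat\Z'$. Now (ii), (iv) and (v) give $f(x)=\psi(x_\ell)f(1)$.

Conversely, such an $f$ factors through some $\Z/\ell^r$. Then $h(x,y,z)=f(y+\ell^{\min(v_\ell(z),r)}(x-y))$ completes it to a solution.
\end{proof}

We put these equations into the form in which they will arise. Let $T=\bG_m^3$ and $A=\pi_1^{\et}(T_{\bar\Q})=\hat\Z(1)^3$. We identify $A$ with $\hat\Z^3$, and regard $f$ as a function on $A$ through the first coordinate. For a torsion point $\zeta\in T$, let $A_\zeta$ be the $A$-torsor of paths from $1$ to $\zeta$. A non-singular integer matrix $g$ is an isogeny of $T$. As $\zeta$ runs through $\ker g$, the sets $gA_{\zeta}$ run through the cosets of $gA$ in $A$.

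\begin{definition}
Form the following finite list of triples $(g_j,\alpha_j,\Sigma_j)$. In each, $g_j$ is a non-singular integer matrix, $\alpha_j=\alpha_{jf}f+\alpha_{jh}h$ is a formal integer combination, and $\Sigma_j$ is a subscheme of $\ker g_j$.
\begin{enumerate}
\item[(a)] $(1,f,\{1\})$ and $(1,h,\{1\})$.
\item[(b)] $(\mathrm{diag}(1,1,\ell),\,h-f,\,\{1\})$.
\item[(c)] $(g,\,f,\,\ker g-\{1\})$, for $g=\mathrm{diag}(\ell,1,1)$.
\item[(d)] For each of (iii)--(v), written as $\alpha(gw)=\alpha'(g'w)$, the two triples $(g,\alpha,\ker g)$ and $(g',\alpha',\ker g')$.
\end{enumerate}
Let $\theta\colon\coprod_j\Sigma_j\to\Theta$ be the quotient which identifies the two identity elements within each pair in (d). Thus $\Theta$ is a finite \'etale $\Q$-scheme with a map to $T$. Define subtori of $T$ by $B_f=\{1\}\by\bG_m^2$ and $B_h=\{1\}$.
\end{definition}

\begin{lemma}\label{encode}
Consider locally constant $\Ql/\Zl$-valued functions $F_e$ on $(A/\pi_1B_e)\by A$, for $e\in\{f,h\}$, and $G_\vartheta$ on $A_\zeta\by A$, for $\vartheta\in\Theta(\bar\Q)$ lying over $\zeta$. The solutions of the system
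\begin{equation}\label{system}
\sum_e\alpha_{je}F_e\bigl(v+g_j(u'-u),v\bigr)=
\begin{cases}G_{\theta(j,\zeta)}(u,u')&\zeta\in\Sigma_j,\\ 0&\zeta\notin\Sigma_j,\end{cases}
\end{equation}
for all $j$, $\zeta\in\ker g_j$, $u\in A_\zeta$ and $u',v\in A$, correspond bijectively to the solutions of {\rm(i)--(v)}, by $F_e(v,v')=e(v-v')$.
\end{lemma}
\begin{proof}
The triples (a) say that $F_e(v+w,v)$ is independent of $v$; call it $e(w)$. Invariance under $\pi_1B_f$ says that $f$ depends only on the first coordinate. An equation with $\zeta\in\Sigma_j$ now just defines $G_{\theta(j,\zeta)}$, except that the identifications in (d) impose (iii)--(v). An equation with $\zeta\notin\Sigma_j$ says that $\alpha_j$ vanishes on the coset $-g_jA_\zeta$. For (b) this is (i), and for (c) it is (ii).
\end{proof}

\subsection{Homology of homotopy fibres}

Define
\[
P_1=(T\by\bA^{18})-\{(1,0)\},\qquad P_2=(T\by\bA^{28})-\{(1,0)\},\qquad P=P_1\by P_2,
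\]
with coordinates $(u,z_1)$ and $(v,z_2)$. Then $P_1(\Cx)\simeq T(\Cx)\vee S^{41}$ and $P_2(\Cx)\simeq T(\Cx)\vee S^{61}$. The dimensions are chosen so that unwanted classes can be excluded by their degrees modulo $20$. We embed $T\by T$ in $P$ by setting $z_i=z_i^0:=(1,\dots,1)$, and use its identity as base point.

Let $\hat P$ be the pro-finite completion of $P(\Cx)$, which is the \'etale homotopy type of $P_{\bar\Q}$. For a space $W$ of finite homotopy type over $P(\Cx)$, let $\cK_*(W)$ be the continuous $\Zl$-homology of the homotopy fibre of $W\to\hat P$. This is an inverse limit of finite groups, and it defines a homology theory on pairs over $P(\Cx)$. It takes values in modules over $U=\H_*(\Omega\hat P,\Zl)$, and there is a spectral sequence
\begin{equation}\label{serre}
\H_i(W,W';U_j)\implies\cK_{i+j}(W,W').
\end{equation}
The finite stages of (\ref{serre}) involve only finite local systems. So $\cK_*(W)$ depends only on the pro-finite completion of $W$. In particular, it carries a Galois action when $W$ is a $\Q$-variety over $P$.

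\begin{lemma}\label{loops}
\begin{enumerate}
\item For $i\ge2$, $\pi_i^{\et}(P_{\bar\Q})\ten\Ql=0$ unless $i\equiv1\pmod{20}$.
\item We have $U=\hat T(M_1)\hten\hat T(M_2)\hten\Zl[[A\by A]]$, where $\hat T$ denotes the completed tensor algebra, and $M_1$, $M_2$ are Tate twists of $\Zl[[A]]$ in degrees $40$, $60$. Their topological bases $\xi_1(u)$, $\xi_2(v)$ commute with each other, and conjugation by $A\by A$ translates the indices.
\item Let $B\subset T\by T$ be a torsion coset of a subtorus, and let $I_B$ be the pro-finite set of its lifts to the universal cover of $T\by T$. Then $\cK_*(B)=\hat T(M_1)\hten\hat T(M_2)\hten\Zl[[I_B]]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cover of $P_1$ induced by multiplication by $N$ on $T$ is a torus with a $41$-sphere attached at each $N$-torsion point. The tori form a contractible pro-finite space as $N$ varies. So the universal cover of $\hat P_1$ is the limit of the completed wedges of $41$-spheres indexed by $A/NA$, and similarly for $P_2$.

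By Hilton's theorem, $\pi_i$ of such a wedge is a sum of groups $\pi_i(S^{20b+1})$. For $i\not\equiv1\pmod{20}$, its exponent is therefore bounded independently of $N$, which gives (1). The Bott--Samelson theorem gives (2). For (3), each lift of $B$ is contractible, so the homotopy fibre is the product of $I_B$ with the loop space of the universal cover of $\hat P$.
\end{proof}

Suppose that $Z$ is closed in a smooth variety $W$ over $P$. By Alexander duality, $\cK_{*+2\dim W}(W,W-Z)$ is the compactly supported cohomology of $Z(\Cx)$ with coefficients in the chains on the fibres of the path fibration of $\hat P$, taken at each finite stage. It is therefore independent of $W$. It is contravariant for finite maps and has natural localisation sequences. For $Z$ smooth, it equals $\cK_{*+2\dim Z}(Z)$ up to a Tate twist.

\subsection{The variety}

Let $\lambda_i\cong\bG_m$ be the first coordinate axis of the $z_i$-space with the origin removed, and let $t$ be its coordinate. Let $Q_i$ be the affine quadric $\{(z_i,z_i^*):z_i\cdot z_i^*=1\}$. Then $Q_1\simeq S^{35}$ and $Q_2\simeq S^{55}$, and $\lambda_i$ embeds in $Q_i$ by $z_i^*=(t^{-1},0,\dots,0)$. For $e\in\{f,h\}$ and $\vartheta\in\Theta$ over $\zeta$, define
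\begin{align*}
C_j&=P\cap\{v=g_ju\},\\
O_e&=(T\by Q_1)\by(P_2\cap\{v\in B_e\})\by\bG_m,
& S_{je}&=C_j\cap\{u=1,\ z_1\in\lambda_1\},\\
O_\vartheta&=(P_1\cap\{u=\zeta\})\by(T\by Q_2)\by\bG_m,
& S_{j\zeta}&=C_j\cap\{u=\zeta,\ z_2\in\lambda_2\}\quad(\zeta\in\Sigma_j).
\end{align*}
These varieties are smooth, and are affine over $P$. We have $\dim C_j=49$, $\dim S_{je}=29$ and $\dim S_{j\zeta}=19$. There are closed immersions over $P$
\[
S_{je}\to O_e,\qquad S_{j\zeta}\to O_{\theta(j,\zeta)},
\]
whose last coordinates are $t^{\alpha_{je}}$ and $t$ respectively. Their normal bundles are trivial.

Let $C$, $O$ and $S$ be the disjoint unions of the varieties of each kind. They are defined over $\Q$, and $S\to C$ is finite. Multiply the components of $O$ by affine spaces, and separate the components of $S$ using the new coordinates, so that $S\to O$ becomes a closed immersion of constant codimension $r$. Let $I$ be its ideal, and let
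\[
D=\mathbf{Spec}_O\,\mathcal O_O[\tau,I/\tau]
\]
be the deformation to the normal bundle. This is smooth. It is the union of the divisor $S\by\bA^r$, where $\tau=0$, and the open set $O\by\bG_m$.

\begin{definition}
Let $Z$ be the pushout of $D\hookleftarrow S\by\bA^r\to C\by\bA^r$.
\end{definition}

The pushout exists by \cite{Fer}. It is affine over $P$, and of finite type by the Artin--Tate lemma. It contains $C\by\bA^r$ as a closed subscheme with complement $O\by\bG_m$, and $D\to Z$ is finite. We have $\dim Z=49+r$.

Since $P$ is quasi-affine, $Z$ has a closed immersion into $P\by\bA^N$ over $P$ for all large $N$. Choose $N$ so that its codimension $c$ is a multiple of $10$ and is at least $60$. Set
\[
X=(P\by\bA^N)-Z,\qquad n=2c+99 .
\]
Then $X$ is open in an affine space, and $\pi_1^{\et}(X_{\bar\Q})=A\by A$.

Write $\cK_*[-]$ for the compactly supported theory described above, regraded so that $\cK_i[C\by\bA^r]=\cK_i(C)$. Up to Tate twists, we then have
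\begin{gather*}
\cK_i[Z]=\cK_{i+2c}(P\by\bA^N,X),\\
\cK_i[O_e\by\bG_m]=\cK_{i-38}(O_e\by\bG_m),\qquad \cK_i[O_\vartheta\by\bG_m]=\cK_{i-58}(O_\vartheta\by\bG_m).
\end{gather*}

\begin{lemma}\label{hurewicz}
Up to a Tate twist, $\pi_n^{\et}(X_{\bar\Q})\ten\Ql\cong\cK_{100}[Z]\ten\Ql$ as Galois representations.
\end{lemma}
\begin{proof}
Let $\Phi$ be the homotopy fibre of $\hat X\to\hat P$. The pair $(P\by\bA^N,X)$ is $(2c-1)$-connected, and completion preserves this (\cite[Lemma 1.37]{Pri}). So $\Phi$ is $(2c-2)$-connected. Since $n\equiv19\pmod{20}$, Lemma \ref{loops}(1) gives $\pi_n(\hat X)\ten\Ql=\pi_n(\Phi)\ten\Ql$.

As $n\le4c-4$, we are in the stable range. The kernel and cokernel of the Hurewicz map in degree $n$ are then killed by a product of orders of stable stems. This bound is the same at every finite stage of $\Phi$, so $\pi_n(\Phi)\ten\Ql=\H_n(\Phi,\Zl)\ten\Ql$. Finally, $\H_n(\Phi,\Zl)=\cK_n(X)=\cK_{n+1}(P\by\bA^N,X)$.
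\end{proof}

\subsection{The calculation}

\begin{proposition}\label{calc}
The Pontryagin dual of $\cK_{100}[Z]$ is the group of solutions of $(\ref{system})$. The function $F_e$ is obtained by pulling back along a map $\cK_{60}(T\by B_e)\to\cK_{100}[Z]$ which is Galois-equivariant up to a Tate twist.
\end{proposition}
\begin{proof}
Let $L_j=C_j\cap(T\by T)$ be the graph of $g_j$, and let $L=\coprod L_j$. This misses the image $\bar S$ of $S$ in $C$. The complement of $\bar S\by\bA^r$ in $Z$ is the disjoint union of $(C-\bar S)\by\bA^r$ and $O\by\bG_m$. Thus $\cK_*(L)$ maps to $\cK_*[Z]$, and localisation gives an exact sequence
\[
\cK_{101}(C,L)\xrightarrow{\ \partial\ }\cK_{100}(L)\oplus\cK_{100}[O\by\bG_m]\to\cK_{100}[Z]\to\cK_{100}(C,L).
\]
The boundary map $\partial$ is $U$-linear, and its first component is the boundary map of the pair. Its second component can be computed by naturality for $D\to Z$. It intersects a cycle with $S$, and then takes the tube around the divisor $\tau=0$ in $D$.

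\emph{The relative groups.} The variety $C_j$ is obtained from $T\by\bA^{46}$, which retracts onto $L_j$, by removing $\{u=1,z_1=0\}\cong\bA^{28}$ and the subspaces $\{u=\zeta,z_2=0\}\cong\bA^{18}$ for $\zeta\in\ker g_j$. Exactly two of these meet, and they meet in a single point.

By duality and (\ref{serre}), $\cK_*(C_j,L_j)$ is a free $U$-module on one class $\sigma_j$ of degree $41$, classes $\sigma_{j\zeta}$ of degree $61$, and one class of degree $96$. There are no differentials, because $U$ lies in degrees divisible by $20$. Hence $\cK_{100}(C,L)=0$, and $\cK_{101}(C,L)$ is the sum of the modules $U_{60}\sigma_j$ and $U_{40}\sigma_{j\zeta}$.

The class $\sigma_j$ is represented by a small sphere around $(u,z_1)=(1,0)$ in the slice $z_2=z_2^0$. The class $\sigma_{j\zeta}$ is represented by a small sphere around $(u,z_2)=(\zeta,0)$ in the slice $z_1=z_1^0$. Each sphere is joined to $L_j$ by a segment which misses $\bar S$.

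\emph{The open stratum.} We have
\[
O_e\by\bG_m\simeq T\by S^{35}\by(B_e\vee S^{b})\by\bG_m^2,
\]
where $b=59$ for $e=f$ and $b=55$ for $e=h$. With coefficients in any $U_i$, a subtorus of $T\by T$ has homology only in degree $0$. So the homology of $O_e\by\bG_m$ relative to $T\by B_e\by\bG_m^2$ lies in degrees $\{35,b,35+b\}+\{0,1,2\}$. Likewise, the homology of $O_\vartheta\by\bG_m$ relative to $\{\zeta\}\by T\by\bG_m^2$ lies in degrees $\{35,55,90\}+\{0,1,2\}$. None of these degrees is $2$ or $3$ modulo $20$. Taking the product with the top class of $\bG_m^2$ therefore gives isomorphisms
\[
\cK_{60}(T\by B_e)\cong\cK_{100}[O_e\by\bG_m],\qquad \cK_{40}(\{\zeta\}\by T)\cong\cK_{100}[O_\vartheta\by\bG_m].
\]
The resulting map $\cK_{60}(T\by B_e)\to\cK_{100}[Z]$ is built from morphisms of $\Q$-varieties and a Thom isomorphism. It is thus equivariant up to a Tate twist.

By Lemma \ref{loops}(3), a character of the target of $\partial$ consists of the following locally constant functions:
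\begin{itemize}
\item $\varphi_j(w,u',v')$, its value on $\xi_1(u')\xi_2(v')$ times the lift $\{v-g_ju=w\}$ of $L_j$;
\item $F_e(v,v')$, its value on $\xi_2(v')$ times the lift of $T\by B_e$ indexed by $v\in A/\pi_1B_e$;
\item $G_\vartheta(u,u')$, its value on $\xi_1(u')$ times the lift of $\{\zeta\}\by T$ indexed by $u\in A_\zeta$.
\end{itemize}

\emph{The relations.} The sphere $\sigma_j$ maps to the linking sphere in $P_1$, and to a contractible subset of $P_2$. It meets each $S_{je}$ transversally in a circle in $\lambda_1$, and misses the $S_{j\zeta}$. In $O_e$, this circle is null-homotopic in $Q_1$ and winds $\alpha_{je}$ times around $\bG_m$. Its tube is therefore $\alpha_{je}$ times the top class of $\bG_m^2$. Take the lift of $\sigma_j$ at the point $(u',v)\in A\by A$, and multiply it by $\xi_2(v')$. Our character kills the boundary of this element if and only if
\[
\varphi_j(v-g_ju',u',v')=\sum_e\alpha_{je}F_e(v,v').
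\]

Similarly, $\sigma_{j\zeta}$ maps to the linking sphere in $P_2$, because $g_j$ is \'etale, and to a contractible subset of $P_1$. It meets $S$ in a single circle in $S_{j\zeta}$ if $\zeta\in\Sigma_j$, and misses $S$ otherwise. Its lift at $(u,v)\in A_\zeta\by A$, multiplied by $\xi_1(u')$, gives the condition
\[
\varphi_j(v-g_ju,u',v)=\begin{cases}G_{\theta(j,\zeta)}(u,u')&\zeta\in\Sigma_j,\\0&\zeta\notin\Sigma_j.\end{cases}
\]
Each of these two formulae holds up to a sign fixed by the complex orientations. The signs are independent of $j$, $e$ and $\zeta$, and we absorb them into $F$ and $G$.

The elements just used generate $\cK_{101}(C,L)$ topologically. The first condition determines $\varphi_j$, and substituting it into the second gives (\ref{system}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
By Proposition \ref{calc} and Lemmas \ref{encode} and \ref{solve}, the dual of $\cK_{100}[Z]$ is $\Ql/\Zl$. So $\cK_{100}[Z]\cong\Zl$. Moreover, the map
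\[
\cK_{60}(T\by B_f)\to\cK_{100}[Z]\cong\Zl
\]
sends the basis element indexed by $(v,v')$ to $\psi(y_\ell)$, where $y$ is the first coordinate of $v-v'$. In particular, it is surjective.

The source is a Tate twist of $\Zl[[(A/\pi_1B_f)\by A]]$, and the Galois group multiplies the indices by the cyclotomic character. It therefore acts on the target by a Tate twist of $\psi\circ\chi$. Lemma \ref{hurewicz} gives the first assertion.

On an open subgroup the character is $\chi^{k+s}$. Since $s\notin\Z$, it is not Hodge--Tate. The $\ell$-adic six exponentials theorem (\cite{Ser}) says that, for $s$ irrational, $t^s$ cannot be algebraic for three multiplicatively independent algebraic numbers $t$ close to $1$. Applying it to powers of primes shows that $\psi(p)$ is algebraic for at most two primes $p\neq\ell$.
\end{proof}

\begin{remark}
The variety $X$ has good reduction, with a normal crossings compactification, at almost all primes, and its fundamental group is good. Thus the finiteness hypothesis of \cite[Corollary 7.5]{Pri} cannot be restricted to the single degree under consideration. There is no conflict with Theorem \ref{amthm}, because $\pi_{41}^{\et}(X_{\bar\Q})\ten\Ql$ is infinite-dimensional.
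\end{remark}

\end{document}
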